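\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\calS}{\mathcal S}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\lin}{S_{NV}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of global well-posedness for mNV]{A short proof of large data global well-posedness for the modified Novikov-Veselov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nachman, Perry and Tataru proved that the modified Novikov-Veselov system (mNV) is globally well-posed and scatters for all data in the critical space $L^2(\R^2)$. Their proof combines a frequency by frequency analysis of the nonlinearity with a nonlinear Gagliardo-Nirenberg inequality for the scattering transform.

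We prove the same theorem with neither ingredient, by measuring solutions in the lateral norm $L^3_{x_1}L^6_{t,x_2}$ and its counterpart with $x_1$ and $x_2$ exchanged. In these norms the cubic estimate reduces to H\"older's inequality. Since they contain no derivatives, they are controlled for large data by the pointwise bound for the scattering transform already known from the Davey-Stewartson~II theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The modified Novikov-Veselov equation (mNV) is the third order flow in the hierarchy of the defocusing Davey-Stewartson~II equation (DS~II). Both equations are cubic and $L^2$ critical in two space dimensions, and one scattering transform linearizes both.

The large data problem in $L^2$ was solved for DS~II by Nachman, Regev and Tataru~\cite{NRT}, and for mNV by Nachman, Perry and Tataru~\cite{NPT}. The step from the first result to the second took substantial new work, because the mNV nonlinearity contains a derivative, and so do the usual Strichartz norms for its linear part. The purpose of this article is to show that a different choice of norm makes this step short. With that choice,
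\begin{itemize}
\item the nonlinearity is estimated without Littlewood-Paley decompositions, bilinear estimates or $V^2$ spaces;
\item the global bound follows directly from the pointwise estimate in~\cite{NRT};
\item no local existence theory or continuation argument is needed.
\end{itemize}

\subsection{The mNV flow}
We identify $x=(x_1,x_2)\in\R^2$ with $z=x_1+ix_2$, write $\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$ and $\dbar=\frac12(\partial_{x_1}+i\partial_{x_2})$, and let $B=\dbar^{-1}\partial$ be the Beurling transform. The Cauchy problem is
\begin{equation}\label{mNV}
u_t+(\partial^3+\dbar^3)u=N(u),\qquad u(0)=u_0\in L^2(\R^2).
\end{equation}
Here $N(u)=N(u,\bar u,u)$, for the trilinear expression
\begin{equation}\label{N}
N(a,b,c)=\tfrac34\Big(a\,B(b\,\partial c)+\partial c\;B(ab)+a\,B^{-1}(b\,\dbar c)+\dbar c\;B^{-1}(ab)\Big).
\end{equation}
The linear flow is
\[
\lin(t)=e^{it\phi(D)},\qquad \phi(\xi)=\tfrac14(\xi_1^3-3\xi_1\xi_2^2).
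\]
It commutes with complex conjugation, and its phase satisfies
\begin{equation}\label{phase}
|\nabla\phi(\xi)|=\tfrac34|\xi|^2,\qquad \det\nabla^2\phi(\xi)=-\tfrac94|\xi|^2 .
\end{equation}

\subsection{Scaling and criticality}
The symmetry $u\mapsto\lambda u(\lambda^3t,\lambda x)$ of \eqref{mNV} preserves the $L^2$ norm of the data. Consider the lateral spaces
\[
L^{p,q}_1=L^p_{x_1}L^q_{t,x_2},\qquad L^{p,q}_2=L^p_{x_2}L^q_{t,x_1}.
\]
Local smoothing places the gradient of a free $L^2$ wave in $L^{\infty,2}_1+L^{\infty,2}_2$. Suppose that $u\in L^{p,q}_j$ and $\nabla u\in L^{\infty,2}_j$. H\"older's inequality then puts $u^2\nabla u$ in the dual of $L^{p,q}_j$ exactly when $(p,q)=(3,6)$. The $L^{3,6}_j$ norm is scale invariant with no derivative attached, and $(3,6)$ lies on the Strichartz line $\frac1p+\frac1q=\frac12$. This leads to the spaces
\begin{equation}\label{ZY}
Z=L^{3,6}_1\cap L^{3,6}_2,\qquad Y=L^{3/2,6/5}_1+L^{3/2,6/5}_2 .
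\end{equation}

\subsection{The main theorem}
Let $\calS$ be the scattering transform, recalled in Section~\ref{sec:S}. Its linearization at zero is the conjugated Fourier transform
\begin{equation}\label{S0}
\calS_0q(k)=\frac1{\pi i}\int_{\R^2}e_k\,\bar q\,dx,\qquad e_k(z)=e^{i(zk+\overline{zk})},
\end{equation}
which is an isometric involution of $L^2$. We write $\check f=\calS_0^{-1}f=\calS_0f$. We denote by $M$ the Hardy-Littlewood maximal operator in $x$. The spaces $U^2_{NV}H^s$ are defined in Section~\ref{sec:prelim}. The following is \cite[Theorem~1.4]{NPT}.

\begin{theorem}\label{t:main}
Let $u_0\in L^2(\R^2)$ and $R=\|u_0\|_{L^2}$.
\begin{description}
\item[(i) Existence] Problem \eqref{mNV} has a global solution $u\in U^2_{NV}L^2\cap C(\R;L^2)$.
\item[(ii) Uniqueness] It has no other solution in $U^2_{NV}L^2$.
\item[(iii) Smooth dependence] The map $u_0\mapsto u$ is smooth from $L^2$ to $U^2_{NV}L^2$, and each of its derivatives is bounded on bounded sets. Moreover,
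\[
\|u\|_{U^2_{NV}L^2}\le C(R)\|u_0\|_{L^2}.
\]
\item[(iv) Higher regularity] If $s>0$ and $u_0\in H^s$, then $u\in U^2_{NV}H^s$ and
\[
\|u\|_{U^2_{NV}H^s}\le C_s(R)\|u_0\|_{H^s}.
\]
\item[(v) Scattering] With $u_+=u_-=(\calS u_0)^\vee$ we have
\[
\lim_{t\to\pm\infty}\|u(t)-\lin(t)u_\pm\|_{L^2}=0 .
\]
The maps $u_0\mapsto u_\pm$ are smooth diffeomorphisms of $L^2$ onto itself.
\item[(vi) Pointwise bound] For every $t$ and almost every $x$,
\[
|u(t,x)|\le C(R)\,M\big(\lin(t)u_\pm\big)(x).
\]
\end{description}
\end{theorem}

\subsection{Prior results}
The equation is due to Bogdanov~\cite{Bog}. Perry~\cite{P14,P25} solved it by inverse scattering for Schwartz data, and the $L^2$ theory of $\calS$ was developed in~\cite{NRT}. These results, stated as Theorems~\ref{t:NRT} and~\ref{t:Perry} below, are our only input from inverse scattering. The proof in~\cite{NPT} starts from them as well.

On the dispersive side, Angelopoulos~\cite{Ang} obtained local solutions in $H^s$ for $s>1$. Schottdorf~\cite{Sch} treated small $L^2$ data for a model nonlinearity, using bilinear estimates in $U^2$ and $V^2$ spaces. In~\cite{NPT} his analysis is extended to \eqref{N} and refined, so that solutions are controlled by a Strichartz norm $\||D|^{1/p}u\|_{L^p_tL^r_x}$. That norm is then bounded through the nonlinear Gagliardo-Nirenberg inequality. We use no result of~\cite{NPT}. We also do not reprove that inequality, or the results of~\cite{NPT} on the Novikov-Veselov equation.

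The tools used here have the following origins. Pairing local smoothing with a lateral norm free of derivatives is the method of Kenig, Ponce and Vega~\cite{KPV} for the $L^2$ critical generalized KdV equation. Lateral Strichartz norms, including the pair $(3,6)$, were used for Schr\"odinger maps by Bejenaru, Ionescu, Kenig and Tataru~\cite{BIKT}. For $\lin$, a family of lateral estimates containing those of Proposition~\ref{p:linear} is stated in \cite[Section~2.4]{NPT}. There it is used, together with mixed norm bounds for $B$, on one type of frequency interaction. Transferring a linear space-time bound to the nonlinear flow through the maximal function is the argument of~\cite{NRT} for DS~II. What we add is the observation that the single norm $Z$ both controls the whole mNV nonlinearity and survives this transfer.

\subsection{An outline of the paper}
Write $X=U^2_{NV}L^2$. The proof rests on two inequalities:
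\[
\|N(u)\|_Y\lesssim\|u\|_Z^2\|u\|_X,\qquad\qquad \|u\|_Z\le C(R)\|u_0\|_{L^2}.
\]
Section~\ref{sec:prelim} contains the linear theory. In Section~\ref{sec:pert} we prove the first inequality, and deduce by subdividing the time axis that the $Z$ norm of a solution controls its $X$ norm. In Section~\ref{sec:S} we prove the second inequality for the inverse scattering solution. Section~\ref{sec:gwp} derives Theorem~\ref{t:main} by a density argument.

\section{Preliminaries}\label{sec:prelim}

Throughout, $C(\cdot)$ is a nondecreasing function that may change from line to line. An \emph{interval} is a set $[a,b)\cap\R$ with $-\infty\le a<b\le\infty$. The Fourier transform $\calF$ and all multipliers act in $x$ only. Differentiability refers to real Banach spaces.

\subsection{Function spaces}
We use the norm $\|f\|_Z^6=\sum_j\|f\|_{L^{3,6}_j}^6$ on $Z$. By mixed norm duality~\cite{BP}, $Z$ is reflexive and its dual is $Y$.

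If the functions $f_l$ have disjoint supports, then $|\sum f_l|^r=\sum|f_l|^r$ for every $r>0$. Minkowski's inequality and its reverse form therefore give
\begin{align}
\Big\|\sum_l f_l\Big\|_{L^{p,q}_j}^r&\le\sum_l\|f_l\|_{L^{p,q}_j}^r &&\text{if } r\le\min(p,q),\label{sub}\\
\Big\|\sum_l f_l\Big\|_{L^{p,q}_j}^r&\ge\sum_l\|f_l\|_{L^{p,q}_j}^r &&\text{if } r\ge\max(p,q).\label{super}
\end{align}

For a symbol $m$ on $\R^2\setminus\{0\}$, set $[m]=\max_{|\alpha|\le4}\sup_\xi|\xi|^{|\alpha|}|\partial_\xi^\alpha m(\xi)|$. This quantity is dilation invariant, and it is finite for the symbols of $B^{\pm1}$. The next lemma is classical; see~\cite{Kur}.

\begin{lemma}\label{l:mult}
Let $1<p,q<\infty$. Then $M$ is bounded on $L^{p,q}_j$, and $m(D)$ is bounded on $L^{p,q}_j$ with norm $\lesssim[m]$.
\end{lemma}

\begin{proof}
Let $T$ be $M$, or $m(D)$ with $[m]\le1$. For each Muckenhoupt weight $w\in A_q(\R^2)$, the operator $T$ is bounded on $L^q(w)$, with a bound depending only on $q$ and the $A_q$ constant \cite[Chapter~V]{Stein}. If $w\in A_q(\R)$, then $w(x_j)\in A_q(\R^2)$. Integrating in $t$, we get
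\[
\int\|Tf\|^q_{L^q_{t,x_{3-j}}}w(x_j)\,dx_j\lesssim_w\int\|f\|^q_{L^q_{t,x_{3-j}}}w(x_j)\,dx_j,\qquad w\in A_q(\R).
\]
By Rubio de Francia's extrapolation theorem~\cite{CMP}, an inequality between two functions in $L^q(w)$ for all $w\in A_q$ implies the same inequality in $L^p$.
\end{proof}

The multipliers are extended to these spaces by density. The extensions agree with each other and with the $L^2$ definition, as one sees by truncating $f$.

Next we recall the space $X=U^2_{NV}L^2$; see~\cite{KT,HHK}. An \emph{atom} is a finite sum
\[
\sum_l\one_{I_l}(t)\lin(t)f_l,\qquad\sum_l\|f_l\|_{L^2}^2\le1,
\]
where the $I_l$ are disjoint intervals. These may be unbounded, so that free waves are included. The Banach space $X$ consists of the sums $\sum c_na_n$ with atoms $a_n$ and $\sum|c_n|<\infty$, and its norm is the infimum of $\sum|c_n|$. We set $X^s=U^2_{NV}H^s=\langle D\rangle^{-s}X$ and $X^\infty=\bigcap_sX^s$. Two facts are immediate from the definition:
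\begin{itemize}
\item We have $\sup_t\|u(t)\|_{L^2}\le\|u\|_X$. The function $\lin(-t)u(t)$ is a uniform limit of step functions, so it is right continuous and has limits in $L^2$ at $\pm\infty$.
\item Complex conjugation, multiplication by $\one_I$, and multipliers with $|m|\le1$ map atoms to atoms, so they do not increase the $X$ norm.
\end{itemize}

\subsection{Lateral Strichartz estimates}
Let $\Pi_1$ be the Fourier projection onto the set $\{|\partial_{\xi_1}\phi|\ge|\partial_{\xi_2}\phi|\}$, and let $\Pi_2=1-\Pi_1$.

\begin{proposition}\label{p:linear}
For $f\in L^2$ and $j=1,2$,
\begin{align}
\|\nabla\Pi_j\lin(t)f\|_{L^{\infty,2}_j}&\lesssim\|f\|_{L^2},\label{smoothing}\\
\|\lin(t)f\|_{L^{3,6}_j}&\lesssim\|f\|_{L^2}.\label{L36}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: local smoothing.} We may assume that $\calF f\in C_c^\infty$. For almost every $\xi_{3-j}$, the phase $\phi$ is a nonconstant polynomial in $\xi_j$ of degree at most three. So, up to a null set, $\R^2$ splits into at most three regions on which $\xi\mapsto(\phi(\xi),\xi_{3-j})$ is injective. On each region we make this change of variables and apply Plancherel's theorem in $(t,x_{3-j})$. This gives
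\[
\sup_{x_j}\|\lin(t)g\|^2_{L^2_{t,x_{3-j}}}\lesssim\int\frac{|\calF g(\xi)|^2}{|\partial_{\xi_j}\phi(\xi)|}\,d\xi,\qquad g=\nabla\Pi_jf .
\]
By \eqref{phase}, $|\partial_{\xi_j}\phi|\gtrsim|\xi|^2$ on the support of $\calF g$. This proves \eqref{smoothing}.

\smallskip
\emph{Step 2: the kernel.} We claim that the convolution kernel of $\lin(t)$ satisfies
\begin{equation}\label{kernel}
|K_t(x)|\lesssim\min\big(|t|^{-2/3},\,|t|^{-1/2}|x|^{-1/2}\big);
\end{equation}
see~\cite{BKS} for bounds of this type. Since $K_t(x)=|t|^{-2/3}K_1(t^{-1/3}x)$, it suffices to show that $|K_1(x)|\lesssim\langle x\rangle^{-1/2}$. Up to a Schwartz function, $K_1$ is the sum over dyadic $\lambda\ge1$ of
\[
k_\lambda(x)=\lambda^2\int e^{i(\lambda x\cdot\xi+\lambda^3\phi(\xi))}\psi(\xi)\,d\xi,\qquad\psi\in C_c^\infty(\R^2\setminus\{0\}).
\]
There are $O(1)$ values of $\lambda$ with $\lambda^2\approx|x|$. For these, \eqref{phase} and stationary phase give $|k_\lambda(x)|\lesssim\lambda^2\lambda^{-3}\approx\langle x\rangle^{-1/2}$. For the other values the gradient of the phase has size $\lambda|x|+\lambda^3$, and three integrations by parts give
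\[
|k_\lambda(x)|\lesssim\lambda^2(\lambda|x|+\lambda^3)^{-3}\le\lambda^{-1}\langle x\rangle^{-1}.
\]
Summing over $\lambda$ proves the claim.

\smallskip
\emph{Step 3: interpolation.} We follow Stein's proof of the Tomas-Stein theorem \cite[Chapter~IX]{Stein}. By duality, \eqref{L36} is equivalent to
\begin{equation}\label{dual}
\Big\|\int\lin(-t)F(t)\,dt\Big\|_{L^2}\lesssim\|F\|_{L^{3/2,6/5}_j}.
\end{equation}
For $0<\epsilon<1$ and bounded, compactly supported $F,G$, consider the entire function
\[
\Lambda_\zeta(F,G)=(\zeta+1)\iint_{\epsilon<|t-s|<1/\epsilon}|t-s|^\zeta\,\big\langle\lin(-s)F(s),\lin(-t)G(t)\big\rangle\,ds\,dt .
\]
The bounds below are uniform in $\epsilon$.

If $\operatorname{Re}\zeta=\frac12$, then \eqref{kernel} bounds $|t|^\zeta K_t(x)$ by a multiple of $|x_j|^{-1/2}$. The Hardy-Littlewood-Sobolev inequality in $x_j$ yields
\begin{equation}\label{right}
|\Lambda_\zeta(F,G)|\lesssim\langle\zeta\rangle\|F\|_{L^{4/3,1}_j}\|G\|_{L^{4/3,1}_j}.
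\end{equation}
If $\zeta=-1+i\gamma$, then the convolution in time has the symbol
\[
2i\gamma\int_\epsilon^{1/\epsilon}t^{-1+i\gamma}\cos(t\tau)\,dt=O(\langle\gamma\rangle^2).
\]
To see this, integrate by parts once, using the primitive $t^{i\gamma}$ of $i\gamma t^{-1+i\gamma}$ where $t|\tau|\le1$, and the primitive of the cosine where $t|\tau|>1$. Plancherel's theorem in time yields
\begin{equation}\label{left}
|\Lambda_\zeta(F,G)|\lesssim\langle\zeta\rangle^2\|F\|_{L^2_{t,x}}\|G\|_{L^2_{t,x}}.
\end{equation}

Now let $F$ be a finite linear combination of indicator functions of boxes, with $\|F\|_{L^{3/2,6/5}_j}=1$. Put
\[
\rho(x_j)=\|F\|_{L^{6/5}_{t,x_{3-j}}},\qquad F_\zeta=F\,|F|^{2\zeta/5}\rho^{-3\zeta/20},
\]
with $F_\zeta=0$ where $F=0$. Then $F_\zeta$ has norm one in $L^2_{t,x}$ when $\operatorname{Re}\zeta=-1$, and in $L^{4/3,1}_j$ when $\operatorname{Re}\zeta=\frac12$. By \eqref{right}, \eqref{left} and the three lines theorem for $e^{\zeta^2}\Lambda_\zeta(F_\zeta,F_{\bar\zeta})$, we get $|\Lambda_0(F,F)|\lesssim1$. Letting $\epsilon\to0$ gives \eqref{dual}.
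\end{proof}

\subsection{Estimates in $U^2_{NV}$}
We denote the Duhamel operator by
\[
\calD F(t)=\int_0^t\lin(t-s)F(s)\,ds .
\]
For $F\in Y$ the integral is defined weakly in $L^2$, which is possible by \eqref{L36}.

\begin{proposition}\label{p:X}
a) For $u\in X$,
\begin{equation}\label{XZ}
\|u\|_Z+\sum_{j=1,2}\|\nabla\Pi_ju\|_{L^{\infty,2}_j}\lesssim\|u\|_X .
\end{equation}
b) The operator $\calD$ is bounded from $Y$, and from $L^1_tL^2_x$, into $X\cap C(\R;L^2)$.
\end{proposition}

\begin{proof}
a) It is enough to consider atoms. For these, combine Proposition~\ref{p:linear} with \eqref{sub} for $r=2$.

b) We use the dyadic argument of Christ-Kiselev~\cite{CK} and Koch-Tataru~\cite{KT}. By density we may take $F$ bounded and compactly supported, with $\|F\|_{L^{3/2,6/5}_j}=1$. Set
\[
G(t)=\int_0^t\lin(-s)F(s)\,ds,\qquad\sigma(t)=\|\one_{(-\infty,t)}F\|_{L^{3/2,6/5}_j}^{3/2}.
\]
The function $\sigma$ is continuous and nondecreasing, with range $[0,1]$. By \eqref{dual}, and \eqref{super} with $r=\frac32$,
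\[
\|G(t)-G(s)\|_{L^2}\lesssim|\sigma(t)-\sigma(s)|^{2/3}.
\]
Thus $G=g\circ\sigma$, where $g:[0,1]\to L^2$ is H\"older continuous of order $\frac23$. Since $G(0)=0$, we also have $\sup\|g\|_{L^2}\lesssim1$.

The step functions $G_n(t)=g(2^{-n}\lfloor2^n\sigma(t)\rfloor)$ converge uniformly to $G$. The function $G_0$ has two steps. The difference $G_{n+1}-G_n$ has $O(2^n)$ steps, and its values have norm $O(2^{-2n/3})$. Hence
\[
\|\calD F\|_X=\|\lin(t)G(t)\|_X\lesssim1+\sum_{n\ge0}2^{n/2}2^{-2n/3}\lesssim1 .
\]
For $L^1_tL^2_x$ the same proof applies with $\sigma(t)=\|\one_{(-\infty,t)}F\|_{L^1_tL^2_x}$.
\end{proof}

\section{A Priori Bounds and Stability for mNV}\label{sec:pert}

\subsection{The cubic estimate}
Part a) of the next lemma is the main estimate. Part b) is needed only for higher regularity.

\begin{lemma}\label{l:tri}
a) For $a,b\in Z$ and $c\in X$,
\begin{equation}\label{tri}
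\|N(a,b,c)\|_Y\lesssim\|a\|_Z\|b\|_Z\|c\|_X .
\end{equation}
b) For $s>0$ and $u\in X^\infty$,
\begin{equation}\label{tame}
\||D|^sN(u)\|_Y\lesssim_s\|u\|_Z\|u\|_X\||D|^su\|_X .
\end{equation}
\end{lemma}

\begin{proof}
a) Split $c=\Pi_1c+\Pi_2c$, and let $d$ be $\partial\Pi_jc$ or $\dbar\Pi_jc$. By H\"older's inequality and Lemma~\ref{l:mult},
\begin{align*}
\|a\,B^{\pm1}(bd)\|_{L^{3/2,6/5}_j}&\lesssim\|a\|_{L^{3,6}_j}\|bd\|_{L^{3,3/2}_j},\\
\|d\,B^{\pm1}(ab)\|_{L^{3/2,6/5}_j}&\lesssim\|d\|_{L^{\infty,2}_j}\|ab\|_{L^{3/2,3}_j}.
\end{align*}
Both right sides are at most $\|a\|_{L^{3,6}_j}\|b\|_{L^{3,6}_j}\|d\|_{L^{\infty,2}_j}$, so \eqref{tri} follows from \eqref{XZ}.

b) We interpolate the ordinary Leibniz rule, in the spirit of~\cite{GK}. Let $\lambda>0$ and $J=\langle D/\lambda\rangle$. All constants below are independent of $\lambda$. For $a,b,c\in X^\infty$ put
\[
T_\zeta=J^\zeta N(J^{-\zeta}a,J^{-\zeta}b,J^{-\zeta}c).
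\]
Since $a,b,c\in L^\infty_tH^m_x$ for every $m$, this is an entire function with values in $L^\infty_tL^2_x$, bounded on vertical strips.

Let $\zeta=2n+i\gamma$ with an integer $n\ge0$, so that $J^\zeta=J^{i\gamma}(1-\lambda^{-2}\Delta)^n$. By the Leibniz rule, $T_\zeta$ is a fixed linear combination of terms
\[
J^{i\gamma}N(A_1a,A_2b,A_3c),\qquad A_l=(\lambda^{-1}\partial_x)^{\alpha_l}J^{-\zeta},\quad|\alpha_l|\le2n .
\]
The symbols of $J^{i\gamma}$ and $A_l$ are bounded by one and satisfy $[m]\lesssim_n\langle\gamma\rangle^4$. Lemma~\ref{l:mult} and part a) give
\[
\|T_{2n+i\gamma}\|_Y\lesssim_n\langle\gamma\rangle^{12}\|a\|_Z\|b\|_Z\|c\|_X .
\]
Apply the three lines theorem to $e^{\zeta^2}\iint T_\zeta\,\varphi\,dx\,dt$, with $\varphi\in C_c^\infty$, on a strip $0\le\operatorname{Re}\zeta\le2n$ containing $s$. Since $Y$ is the dual of $Z$, we obtain $\|T_s\|_Y\lesssim_s\|a\|_Z\|b\|_Z\|c\|_X$. In particular,
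\[
\|J^sN(u)\|_Y\lesssim_s\|J^su\|_Z^2\|J^su\|_X .
\]

The symbols $|\xi|^s\langle\xi\rangle^{-s}$ and $\langle\xi\rangle^s(1+|\xi|^s)^{-1}$ satisfy $[m]<\infty$. With $A=\||D|^su\|_X$, Lemma~\ref{l:mult} and \eqref{XZ} therefore give
\[
\||D|^sN(u)\|_Y\lesssim_s\lambda^s\big(\|u\|_Z+\lambda^{-s}A\big)^2\big(\|u\|_X+\lambda^{-s}A\big).
\]
For $u\ne0$, choose $\lambda^s=A/\|u\|_Z$ and use $\|u\|_Z\lesssim\|u\|_X$ to obtain \eqref{tame}.
\end{proof}

Since $\one_IN(a,b,c)=N(\one_Ia,\one_Ib,\one_Ic)$, both estimates remain true with every function multiplied by $\one_I$.

\subsection{Control by the $Z$ norm}
By \eqref{tri} and Proposition~\ref{p:X},
\[
\Psi(u)=u-\calD N(u)
\]
is a continuous cubic polynomial from $X$ to $X$. A function $u\in X$ solves \eqref{mNV} in the sense of distributions, with $u(0)=u_0$, if and only if
\begin{equation}\label{duhamel}
\Psi(u)=\lin(t)u_0 .
\end{equation}
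Indeed, the equation says that the right continuous function $\lin(-t)\Psi(u)(t)$ has zero distributional derivative in $t$. By \eqref{duhamel} and Proposition~\ref{p:X}~b), every solution in $X$ belongs to $C(\R;L^2)$.

\begin{theorem}\label{t:pert}
a) If $u\in C(\R;H^2)\cap Z$ solves \eqref{mNV}, then $u\in X$ and
\[
\|u\|_X\le C(\|u\|_Z)\|u_0\|_{L^2}.
\]
b) For $u,v\in X$,
\begin{equation}\label{stab}
\|u-v\|_X\le C(\|u\|_X+\|v\|_X)\,\|\Psi(u)-\Psi(v)\|_X .
\end{equation}
The map $\Psi$ is a smooth diffeomorphism onto an open subset of $X$, and the $n$-th derivative of $\Psi^{-1}$ at $\Psi(u)$ has norm at most $C_n(\|u\|_X)$.

\noindent c) If $u\in X^\infty$ solves \eqref{mNV} and $s>0$, then
\[
\||D|^sN(u)\|_Y\le C_s(\|u\|_X)\|u_0\|_{\dot H^s}.
\]
\end{theorem}

All three parts follow from one inequality of Gronwall type.

\begin{lemma}\label{l:gronwall}
Let $w_0\in X$, $F\in Y$, $h\in Z$ and $w=w_0+\calD F$. Suppose that
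\[
\|\one_IF\|_Y\le\|\one_Ih\|_Z\|\one_Iw\|_X\qquad\text{for every interval }I.
\]
Then $\|w\|_X+\|F\|_Y\le C(\|h\|_Z)\|w_0\|_X$.
\end{lemma}

\begin{proof}
Let $K=\|\calD\|_{Y\to X}$ and $\epsilon=1/(2K)$. The norm $\|\one_Ih\|_Z$ depends continuously on the endpoints of $I$. Starting from $0$, we cut each half-line into consecutive intervals on which it equals $\epsilon$, followed by one on which it is at most $\epsilon$. By \eqref{super} with $r=6$, this produces $n\le2+\epsilon^{-6}\|h\|_Z^6$ intervals.

Label them $I_1,\dots,I_n$ in order of distance from $0$, and put $y_l=\|\one_{I_l}F\|_Y$. On $I_l$ we have $w=w_0+\sum_{m\le l}\calD(\one_{I_m}F)$. Therefore
\[
y_l\le\epsilon\Big(\|w_0\|_X+K\sum_{m\le l}y_m\Big),\qquad\text{that is,}\qquad y_l\le2\epsilon\|w_0\|_X+\sum_{m<l}y_m .
\]
By induction, $\|F\|_Y\le\sum_ly_l\le2^{n+1}\epsilon\|w_0\|_X$. The bound for $w$ follows.
\end{proof}

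\begin{proof}[Proof of Theorem~\ref{t:pert}]
a) By Sobolev embedding, $N(u)\in C(\R;L^2)$. For $T>0$ set
\[
F_T=\one_{[-T,T)}N(u),\qquad w_T=\lin(t)u_0+\calD F_T .
\]
Then $w_T\in X$ because $F_T\in L^1_tL^2_x$, and $w_T=u$ on $[-T,T)$ by Duhamel's formula. Hence $F_T=\one_{[-T,T)}N(u,\bar u,w_T)$, and \eqref{tri} gives
\[
\|\one_IF_T\|_Y\lesssim\|u\|_Z\|\one_Iu\|_Z\|\one_Iw_T\|_X .
\]
Lemma~\ref{l:gronwall}, with $h$ a constant multiple of $\|u\|_Z\,u$, yields $\|F_T\|_Y\le C(\|u\|_Z)\|u_0\|_{L^2}$. As $T\to\infty$, weak compactness in $Y$ gives the same bound for $N(u)$. We conclude by applying Proposition~\ref{p:X}~b) to $u=\lin(t)u_0+\calD N(u)$.

b) Let $w=u-v$ and $F=N(u)-N(v)$. Then $w=\Psi(u)-\Psi(v)+\calD F$, and
\[
F=N(w,\bar u,u)+N(v,\bar w,u)+N(v,\bar v,w).
\]
In each term, one of the first two arguments is $\bar u$ or $v$. By \eqref{tri} and \eqref{XZ},
\[
\|\one_IF\|_Y\lesssim(\|u\|_X+\|v\|_X)\,\big\|\one_I(|u|+|v|)\big\|_Z\,\|\one_Iw\|_X ,
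\]
and Lemma~\ref{l:gronwall} gives \eqref{stab}. In particular, $\Psi$ is injective.

For arbitrary $w\in X$, the derivative $N'(u)w$ is the same sum of three terms with $v$ replaced by $u$. The same argument therefore gives
\[
\|w\|_X\le C(\|u\|_X)\,\|w-\theta\,\calD N'(u)w\|_X,\qquad0\le\theta\le1 .
\]
By the method of continuity in $\theta$, the operator $\Psi'(u)=1-\calD N'(u)$ is invertible, and its inverse has norm at most $C(\|u\|_X)$. By the inverse function theorem, $\Psi(X)$ is open and $\Psi^{-1}$ is smooth. Each derivative of $\Psi^{-1}$ at $\Psi(u)$ is a finite sum of compositions of $\Psi'(u)^{-1}$, $\Psi''(u)$ and the constant $\Psi'''$, which gives the stated bounds.

c) Apply Lemma~\ref{l:gronwall} with $w=|D|^su$, $w_0=\lin(t)|D|^su_0$ and $F=|D|^sN(u)$. Its hypothesis is \eqref{tame} for $\one_Iu$, with $h$ a constant multiple of $\|u\|_X\,u$.
\end{proof}

\section{The Scattering Transform}\label{sec:S}

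\subsection{Definition and known results}
For a Schwartz function $q$ and $k\in\C$, the Jost functions $m_\pm=1+r_\pm$ are determined by
\begin{equation}\label{jost}
\dbar m_\pm=\pm\tfrac12e_{-k}\,q\,\overline{m_\pm},\qquad r_\pm\in\dot H^{1/2}\subset L^4 .
\end{equation}
The scattering transform is
\begin{equation}\label{defS}
\calS q(k)=\frac1{2\pi i}\int_{\R^2}e_k\,\bar q\,(m_++m_-)\,dx .
\end{equation}

\begin{remark}
The factor $\frac12$ in \eqref{jost} is the normalization of~\cite{P14}, and it is the one that matches the coefficient $\frac34$ in \eqref{N}. The transform $\widetilde\calS$ written in~\cite{NRT,NPT} omits this factor. The two are related by $\calS q=2\widetilde\calS(q/2)$, which changes only the functions $C(\cdot)$ below. In the Fourier normalization of those papers, $\calS_0q=\overline{\hat q}$.
\end{remark}

\begin{theorem}[Nachman-Regev-Tataru {\cite[Theorems 1.1 and 1.2]{NRT}}]\label{t:NRT}
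\mbox{}

a) For $q\in L^2$ and $f\in\dot H^{-1/2}$, the equation $\dbar r+q\bar r=f$ has a unique solution $r\in\dot H^{1/2}$, and $\|r\|_{\dot H^{1/2}}\le C(\|q\|_{L^2})\|f\|_{\dot H^{-1/2}}$.

b) The map $\calS$ extends to an involution of $L^2$ which preserves the norm and is Lipschitz on bounded sets. For $q\in L^2$ it satisfies
\begin{equation}\label{pointS}
|\calS q|\le C(\|q\|_{L^2})\,M(\calS_0q)\qquad\text{almost everywhere.}
\end{equation}
\end{theorem}

Let $\omega(k)=k^3+\bar k^3$. From \eqref{S0} we have
\begin{equation}\label{intertwine}
\calS_0\lin(t)=e^{-it\omega}\calS_0,\qquad\calS_0e^{-it\omega}=\lin(t)\calS_0 .
\end{equation}
The nonlinear counterpart is proved in \cite[Sections~1 and~5 and the Appendix]{P14}. The formula for the nonlinearity printed there is corrected to \eqref{N} in~\cite{P25}.

\begin{theorem}[Perry]\label{t:Perry}
If $u_0$ is a Schwartz function, then
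\begin{equation}\label{IST}
u(t)=\calS\big(e^{-it\omega}\calS u_0\big)
\end{equation}
belongs to $C(\R;H^2)$ and solves \eqref{mNV}.
\end{theorem}

\subsection{The global $Z$ bound}
The next proposition takes the place of the nonlinear Gagliardo-Nirenberg inequality.

\begin{proposition}\label{p:Z}
Let $u_0\in L^2$ and $R=\|u_0\|_{L^2}$, and define $u$ by \eqref{IST}. Then for every $t$,
\begin{equation}\label{pointu}
|u(t)|\le C(R)\,M\big(\lin(t)\calS_0\calS u_0\big)\qquad\text{almost everywhere,}
\end{equation}
and $\|u\|_Z\le C(R)\|u_0\|_{L^2}$.
\end{proposition}

\begin{proof}
For \eqref{pointu}, apply \eqref{pointS} to $q=e^{-it\omega}\calS u_0$, whose norm is $R$, and use \eqref{intertwine}. Then Lemma~\ref{l:mult} and \eqref{L36} give
\[
\|u\|_Z\le C(R)\|\lin(t)\calS_0\calS u_0\|_Z\le C(R)\|\calS_0\calS u_0\|_{L^2}=C(R)\|u_0\|_{L^2}.\qedhere
\]
\end{proof}

\subsection{The transform of a free wave}
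To identify the scattering states, we show that $\calS$ is asymptotically linear along free waves. The corresponding identification for DS~II is \cite[Theorem~1.6]{NRT}.

\begin{lemma}\label{l:asymp}
If $f$ is a Schwartz function and $k\in\C$, then
\[
\lim_{|t|\to\infty}e^{it\omega(k)}\calS\big(\lin(t)f\big)(k)=\calS_0f(k).
\]
\end{lemma}

\begin{proof}
Let $q=\lin(t)f$. By \eqref{intertwine}, we must show that $\calS q(k)-\calS_0q(k)\to0$. The norms $\|q\|_{L^2}$ and $\|e_{-k}q\|_{\dot H^{-1/2}}$ are finite and depend only on $|\calF q|$, so they do not depend on $t$. By \eqref{jost} and Theorem~\ref{t:NRT}~a), the functions $r_\pm$ are bounded in $L^4$ uniformly in $t$.

Adding the two equations \eqref{jost} gives
\[
r_++r_-=\tfrac12\dbar^{-1}\big(e_{-k}q\,\overline{(r_+-r_-)}\big).
\]
We insert this in \eqref{defS} and move the antisymmetric operator $\dbar^{-1}:L^{4/3}\to L^4$ onto $e_k\bar q$. This yields
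\[
|\calS q(k)-\calS_0q(k)|\lesssim\|\dbar^{-1}(e_k\bar q)\|_{L^4}\,\|q\|_{L^2}\,\|r_+-r_-\|_{L^4}.
\]
The operator $e_{-k}\dbar^{-1}e_k$ is a Fourier multiplier, with a symbol of size $|\xi-\xi_0|^{-1}$ for some $\xi_0$. Hence the first factor on the right equals $\|\lin(t)g\|_{L^4}$, where $g=e_{-k}\dbar^{-1}(e_k\bar f)$ satisfies $\calF g\in L^{4/3}$.

For Schwartz $g$, the norm $\|\lin(t)g\|_{L^4}$ tends to zero by \eqref{kernel} and conservation of the $L^2$ norm. The Hausdorff-Young bound $\|\lin(t)g\|_{L^4}\lesssim\|\calF g\|_{L^{4/3}}$ extends this by density to all $g$ with $\calF g\in L^{4/3}$.
\end{proof}

\section{The Modified Novikov-Veselov Equation}\label{sec:gwp}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Existence, uniqueness and smooth dependence.} Take Schwartz functions $u_0^n\to u_0$ in $L^2$ with $\|u_0^n\|_{L^2}\le R$, and let $u^n$ be the solutions given by Theorem~\ref{t:Perry}. Proposition~\ref{p:Z} and Theorem~\ref{t:pert}~a) give
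\[
\|u^n\|_X\le C(R)\|u_0^n\|_{L^2}.
\]
Since $\Psi(u^n)=\lin(t)u_0^n$, the estimate \eqref{stab} shows that $(u^n)$ is a Cauchy sequence in $X$. Its limit $u$ satisfies \eqref{duhamel} and $\|u\|_X\le C(R)\|u_0\|_{L^2}$, which proves (i). Since $\calS$ is continuous, $u$ is also given by \eqref{IST}.

Part (ii) is the injectivity of $\Psi$. The flow map is $u_0\mapsto\Psi^{-1}(\lin(t)u_0)$, so (iii) follows from Theorem~\ref{t:pert}~b) and the bound on $\|u\|_X$.

\smallskip
\emph{Higher regularity.} Suppose first that $u_0$ is a Schwartz function. Then $y\mapsto u_0(\cdot+y)$ is smooth from $\R^2$ to $L^2$. By (ii) the flow commutes with translations, so by (iii) the map $y\mapsto u(\cdot,\cdot+y)$ is smooth from $\R^2$ to $X$. Thus all spatial derivatives of $u$ lie in $X$, and $u\in X^\infty$.

For $u_0\in H^s$, choose the sequence above so that $u_0^n\to u_0$ in $H^s$. By Theorem~\ref{t:pert}~c), a subsequence of $|D|^sN(u^n)$ converges weakly in $Y$ to some $F$ with $\|F\|_Y\le C_s(R)\|u_0\|_{\dot H^s}$. Passing to the limit in Duhamel's formula at each time gives
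\[
|D|^su=\lin(t)|D|^su_0+\calD F .
\]
Hence $\||D|^su\|_X\le C_s(R)\|u_0\|_{\dot H^s}$. Since $\|u\|_{X^s}\lesssim_s\|u\|_X+\||D|^su\|_X$, this proves (iv).

\smallskip
\emph{Scattering.} Since $u\in X$, the limits $u_\pm=\lim_{t\to\pm\infty}\lin(-t)u(t)$ exist in $L^2$. They are bounded linear functions of $u$, and hence smooth functions of $u_0$.

Let $f$ be a Schwartz function with $\|u_\pm-f\|_{L^2}\le1$. By \eqref{IST} and the Lipschitz bound for $\calS$,
\begin{align*}
\big\|\calS u_0-e^{it\omega}\calS(\lin(t)f)\big\|_{L^2}
&=\big\|\calS u(t)-\calS(\lin(t)f)\big\|_{L^2}\\
&\le C(R)\,\|\lin(-t)u(t)-f\|_{L^2}.
\end{align*}
Let $t\to\pm\infty$. Lemma~\ref{l:asymp} and Fatou's lemma give
\[
\|\calS u_0-\calS_0f\|_{L^2}\le C(R)\|u_\pm-f\|_{L^2}.
\]
Letting $f\to u_\pm$, we obtain $u_\pm=\calS_0\calS u_0=(\calS u_0)^\vee$.

In particular, the map $W=\calS_0\calS$ is smooth. Since $\calS$ and $\calS_0$ are involutions, $W$ is bijective, and its inverse $\calS\calS_0=\calS_0W\calS_0$ is smooth as well. This proves (v).

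\smallskip
\emph{Pointwise bound.} Now that $u_\pm$ is identified, (vi) is the estimate \eqref{pointu}.
\end{proof}

\end{document}
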